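\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Prophet Inequalities for Bipartite Matching:\\ The Edge Arrival Ratio to Within $0.006$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edges of a bipartite graph arrive one at a time with independent random values, and a gambler selects a matching online. The fraction $\rho$ of the expected offline optimum that can be guaranteed was known to lie between $\frac{3-\sqrt5}{2}\approx0.3820$ and $\frac37\approx0.4286$. We show that neither bound is tight:
\[
0.3866\;\le\;\rho\;\le\;\frac{3}{2+4\sqrt2}\approx0.3918 .
\]
Our algorithm splits the prophet's ex ante allocation rule into two rules, chooses between them with a single coin, and rounds the chosen rule online. The coin makes the availabilities of all vertices positively correlated. Our hard instance has many scales, and the cheap edges of each scale use up the vertices needed by later scales. Together the two results determine $\rho$, rounded to two decimal places, to be $0.39$. Its exact value remains open.
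\end{abstract}

\section{Introduction}

The difficulty of selecting a matching online is that an edge needs two vertices at the same moment, and an algorithm has much less control over a pair of vertices than over each of them. When every request involves one supply constraint, the framework of Alaei~\cite{A11} applies. One imposes the supply constraints only ex ante, and then rounds the resulting allocation rule with a \emph{magician}, who turns down some early requests so that every request is served with the same ex ante probability. This paper applies that idea to a problem which \cite{A11} does not consider: the optimal prophet inequality for bipartite matching under edge arrivals, studied since Gravin and Wang~\cite{GW19}.

Suppose every edge is served with probability $\gamma$. A fully demanded vertex then ends up free with probability $1-\gamma$. If the two ends of a late edge behave independently, that edge can be served with probability at most $(1-\gamma)^2$. The equation $\gamma=(1-\gamma)^2$ gives the \emph{independence benchmark} $\frac{3-\sqrt5}{2}$, which is the best previous guarantee~\cite{ANN26}. There are two obstacles to locating the true ratio.
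\begin{enumerate}[(I)]
\item A better algorithm has to correlate the two ends of every edge positively, even in a dense graph.
\item A better hard instance has to prevent the gambler from protecting the vertices that will be needed later, although the prophet protects them almost for free.
\end{enumerate}

For the first obstacle, we use the fact that a magician's guarantee only has to hold ex ante, so it may be averaged over a coin tossed at the start. In the \emph{eager} mode our gambler serves every edge as much as it can, up to a fixed multiple of the prophet's probability. In the \emph{cautious} mode it serves only what the eager mode could not. Such a deficit arises only for values which the prophet is very likely to take when they appear, and independence implies that these values have little mass at any vertex. So every vertex is more likely to be free in the cautious mode. The resulting covariance is the gain over the benchmark.

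For the second obstacle, we use many levels whose sizes decrease and whose values increase geometrically. The uncertain edges of a level lead to random vertices of earlier levels. The prophet sets aside the few vertices that turn out to be needed, while the gambler can only set aside a fraction of all of them. The analysis reduces to a stopping problem for a single vertex.

\subsection{Related Work}

Bipartite matchings are the common independent sets of two partition matroids, so the result of Kleinberg and Weinberg~\cite{KW12} gives $\rho\ge\frac16$. Gravin and Wang~\cite{GW19} proved $\frac13\le\rho\le\frac49$. The guarantee was raised to $0.337$ by Ezra, Feldman, Gravin and Tang~\cite{EFGT20}, and to $0.349$ by MacRury, Ma and Grammel~\cite{MMG23}. Ma, MacRury and Nuti~\cite{MMN24} reached the independence benchmark for vanishing edge probabilities, and Aminian, Niazadeh and Nuti~\cite{ANN26} reached it for all bipartite graphs. The best previous upper bound is $\frac37$, due to Correa, Cristi, Fielbaum, Pollner and Weinberg~\cite{CCFPW22}.

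The guarantees above $\frac13$ come from online contention resolution schemes~\cite{FSZ16}, which round arbitrary fractional matchings. For such schemes \cite{MMN24} gives an upper bound of $0.390$. That bound is relative to the fractional relaxation, so it does not bound $\rho$. For intersections of many matroids, see the algorithm of \cite{MNV26} and the nearly matching hardness of \cite{FPT26}.

We borrow three further ideas. The maximum entropy rounding of \S\ref{sec:magician} is that of \cite{ANN26}, and it rests on an inequality of Heilmann and Lieb~\cite{HL72}. We reprove it in the form we need. The constraints of Theorem~\ref{thm:benchmark} are familiar from stochastic matching~\cite{GKS19,HS21}. Levels of geometrically separated size have been used to prove hardness for other constraints, for example in \cite{RS26}. The new parts are the splitting in Theorem~\ref{thm:split} and the instance of \S\ref{sec:hard} with its analysis.

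\section{Preliminaries}

\paragraph{Model.}
An instance is a finite bipartite graph, possibly with parallel edges, in which each edge $e$ has a nonnegative value $X_e$. The values are independent and have known distributions with finite means. The edges arrive in an order fixed in advance. When $e$ arrives, the gambler sees $X_e$ and irrevocably accepts or rejects $e$. The accepted edges must form a matching.

We write $\OPT$ for the expected value of a maximum weight matching. The ratio of an instance is the supremum of the gambler's expected value divided by $\OPT$, and $\rho$ is the infimum of this ratio over all instances. Running time is not restricted. We write $z^+=\max(z,0)$, and $x(T)=\sum_{f\in T}x_f$ for a vector $x$.

\paragraph{Offers.}
For the algorithm we may assume that each $X_e$ has finite support and that $\Prb[X_e=0]>0$. Indeed, the gambler can round the values down to a finite grid and independently replace each by $0$ with a small probability. This lowers $\OPT$ by an arbitrarily small amount.

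Let $w_{e,1}>w_{e,2}>\cdots$ be the positive values of $X_e$. Each pair $f=(e,i)$ is an \emph{offer}. It has the same ends as $e$, the value $w_f$, and an \emph{intensity} $p_f>0$ defined by
\begin{equation}\label{eq:intensity}
\Prb[X_e\ge w_{e,i}]=1-\exp\bigl(-(p_{e,1}+\dots+p_{e,i})\bigr).
\end{equation}
Equivalently, each offer $f$ is independently \emph{on} with probability $1-e^{-p_f}$, and $X_e$ is the largest value among the offers of $e$ that are on, or $0$ if none is on. We write $\delta(v)$ for the set of offers at a vertex $v$, and $f=uv$ when $f$ has ends $u$ and $v$.

\paragraph{Ex ante allocation rule.}
An ex ante allocation rule assigns a probability to each offer. In the prophet's rule $x$, the entry $x_{e,i}$ is the probability that $X_e=w_{e,i}$ and that $e$ belongs to the maximum weight matching, with ties broken in a fixed way. Thus $\OPT=\sum_f w_fx_f$.

\section{Splitting the Ex Ante Allocation Rule}

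\paragraph{Benchmark.}
The prophet's rule satisfies the supply constraints in expectation. It also satisfies a stronger constraint at each vertex.

\begin{theorem}\label{thm:benchmark}
For every offer $f$ we have $x_f\le p_f$. For every vertex $v$ we have $x(\delta(v))\le1$ and
\[
\sum_{f\in\delta(v)}(x_f-kp_f)^+\le 1-k+k\ln k\qquad\text{for all }k\in(0,1].
\]
\end{theorem}
\begin{proof}
Let $T\subseteq\delta(v)$. The prophet uses at most one offer of $T$, and only if some offer of $T$ is on. Hence $x(T)\le1-e^{-p(T)}$, which gives the first two claims. For the last one, take $T=\{f\in\delta(v):x_f>kp_f\}$. The sum equals $x(T)-kp(T)$, which is at most $\max_{P\ge0}(1-e^{-P}-kP)=1-k+k\ln k$.
\end{proof}

\paragraph{Rules that can be rounded.}
The next condition asks each offer for no more than it could deliver if its two ends were independent.

\begin{definition}[Admissible Rule]
Let $m\ge0$ be a vector indexed by offers, and write $m_v=m(\delta(v))$. We call $m$ \emph{admissible} if $m_v<1$ for every vertex $v$, and
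\[
m_f\le p_f\,(1-m_u)(1-m_v)\qquad\text{for every offer }f=uv.
\]
\end{definition}

In \S\ref{sec:magician} we show that an admissible rule can be rounded online without loss. The rule $\frac{3-\sqrt5}{2}\,x$ is admissible, which recovers the independence benchmark. The set of admissible rules need not be convex, however, and a mixture of two of them does better.

\begin{theorem}[Splitting]\label{thm:split}
Let $\gamma=0.3866$. There are admissible rules $m^E$ (eager) and $m^C$ (cautious) with $\frac45m^E+\frac15m^C=\gamma x$.
\end{theorem}
\begin{proof}
See \S\ref{sec:split}.
\end{proof}

\paragraph{Main result.}
The following theorem combines Theorems~\ref{thm:gambler} and~\ref{thm:hard}.

\begin{theorem}[Edge Arrival Ratio]
$0.3866\le\rho\le\frac{3}{2+4\sqrt2}<0.3919$. The lower bound holds even if the gambler does not know the order in advance. The upper bound holds even if the order is known and the graph is simple.
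\end{theorem}

\section{A Magician for Matchings}\label{sec:magician}

The magician of \cite{A11} computes the ex ante distribution of its own state and sets its acceptance probabilities accordingly. Here the state is a matching of offers. Following \cite{ANN26}, we prescribe its distribution at the outset.

\begin{lemma}\label{lem:gibbs}
Let $m$ be admissible. There are numbers $\lambda_f\in[0,p_f]$ such that the distribution $\mu(S)\propto\prod_{f\in S}\lambda_f$ on matchings $S$ of offers satisfies $\Prb_\mu[f\in S]=m_f$ for every $f$.
\end{lemma}
\begin{proof}
See Appendix~\ref{sec:missing}.
\end{proof}

\begin{definition}[$m$-Magician]
The magician records at most one offer of each edge. When edge $e$ arrives, it does the following.
\begin{enumerate}[(I)]
\item Let $q_i$ be the probability under $\mu$ that $(e,i)\in S$, given that $S$ agrees with the record on all earlier edges.
\item On seeing $X_e=w$, draw $\xi$ uniformly from $\bigl(\Prb[X_e>w],\,\Prb[X_e\ge w]\bigr]$.
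\item If $q_1+\dots+q_{i-1}<\xi\le q_1+\dots+q_i$ for some $i$, record $(e,i)$ and accept $e$. Otherwise reject $e$.
\end{enumerate}
\end{definition}

\begin{theorem}[$m$-Magician]\label{thm:magician}
For every admissible $m$ and every order, the $m$-magician selects a matching of expected value at least $\sum_fw_fm_f$.
\end{theorem}
\begin{proof}
The variable $\xi$ is uniform on $(0,1]$ and independent of the past. So $(e,i)$ is recorded with conditional probability $q_i$, and the final record has distribution $\mu$. In particular it is a matching, and it contains each $f$ with probability $m_f$.

It remains to show that $X_e\ge w_{e,i}$ whenever $(e,i)$ is recorded. Condition $\mu$ on the offers chosen for all edges other than $e$. Either an end of $e$ is covered, or each $(e,j)$ has probability $\lambda_{e,j}/(1+\sum_l\lambda_{e,l})$. Put $P=p_{e,1}+\dots+p_{e,i}$. Averaging over the later edges and using $\lambda\le p$, we get
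\[
q_1+\dots+q_i\le\frac{P}{1+P}\le1-e^{-P}=\Prb[X_e\ge w_{e,i}]
\]
by \eqref{eq:intensity}. So if $(e,i)$ is recorded then $\xi\le\Prb[X_e\ge w_{e,i}]$, which implies $X_e\ge w_{e,i}$.
\end{proof}

\begin{theorem}[Two-Mode Gambler]\label{thm:gambler}
The gambler who runs the $m^E$-magician with probability $\frac45$, and the $m^C$-magician otherwise, obtains at least $0.3866\cdot\OPT$ in expectation.
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:magician} and~\ref{thm:split}, the expected value is at least $\sum_fw_f(\frac45m^E_f+\frac15m^C_f)=\gamma\sum_fw_fx_f$.
\end{proof}

\section{Analysis of the Splitting}\label{sec:split}

We prove Theorem~\ref{thm:split} in three parts. We define the two rules through a fixed point, show that the cautious rule is small at every vertex, and then check admissibility.

\paragraph{Part 1.}
Let $y$ assign a number $y_v\in[0,1]$ to each vertex. It stands for the part of $x(\delta(v))$ left to the cautious mode. Define
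\[
A_v=1-\tfrac{5\gamma}{4}(1-y_v),\qquad B_v=1-5\gamma y_v,\qquad k_f=\tfrac{4}{5\gamma}A_uA_v\quad\text{for }f=uv.
\]
Consider the map that sends $y$ to the vector with entries $\sum_{f\in\delta(v)}(x_f-k_fp_f)^+$. It is continuous. It sends the unit cube to itself, because $k_f\ge0$ and $x(\delta(v))\le1$. By Brouwer's theorem we can fix $y$ such that
\begin{equation}\label{eq:fix}
y_v=\sum_{f\in\delta(v)}(x_f-k_fp_f)^+\qquad\text{for every }v.
\end{equation}
Set
\[
m^E_f=\tfrac{5\gamma}{4}\min(x_f,\,k_fp_f),\qquad m^C_f=5\gamma\,(x_f-k_fp_f)^+ .
\]
Then $\frac45m^E+\frac15m^C=\gamma x$. By \eqref{eq:fix} and $x(\delta(v))\le1$,
\begin{equation}\label{eq:loads}
1-m^E_v\ge A_v,\qquad 1-m^C_v=B_v .
\end{equation}

\paragraph{Part 2.}
We claim that $y_u<0.094$ for every $u$. We have $A_v=0.51675+0.48325\,y_v$. If $y_u\ge0.094$, then every offer $f\in\delta(u)$ satisfies
\[
k_f\ge\frac{0.562\cdot0.51675}{0.48325}>0.6 .
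\]
Then \eqref{eq:fix} and Theorem~\ref{thm:benchmark} give $y_u\le0.4+0.6\ln0.6<0.0936$, a contradiction. In particular all $A_v$ and $B_v$ are positive.

\paragraph{Part 3.}
The eager rule is admissible by \eqref{eq:loads}, since $m^E_f\le\frac{5\gamma}{4}k_fp_f=p_fA_uA_v$.

For the cautious rule, write
\[
A_v=(1-\gamma)-\tfrac{5\gamma}{4}\bigl(\tfrac15-y_v\bigr),\qquad B_v=(1-\gamma)+5\gamma\bigl(\tfrac15-y_v\bigr).
\]
The linear terms cancel in the following average, and Part 2 bounds the covariance that remains:
\begin{align*}
\tfrac45A_uA_v+\tfrac15B_uB_v
&=(1-\gamma)^2+\tfrac{25}{4}\gamma^2\bigl(\tfrac15-y_u\bigr)\bigl(\tfrac15-y_v\bigr)\\
&\ge(0.6134)^2+\tfrac{25}{4}(0.3866)^2(0.106)^2\\
&>0.37625+0.01049>\gamma .
\end{align*}
Since $x_f\le p_f$, it follows that
\[
m^C_f\le5\gamma(1-k_f)^+p_f=(5\gamma-4A_uA_v)^+\,p_f\le p_fB_uB_v .
\]
By \eqref{eq:loads} the cautious rule is admissible. This proves Theorem~\ref{thm:split}.

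\section{A Hard Instance}\label{sec:hard}

From here on let
\[
\beta=\sqrt2-1,\qquad\sigma=\ln(1/\beta),\qquad w(\tau)=1+e^{-2\tau}.
\]
Let $L$ be a large integer and let $\eta=L^{-1/2}$. Choose integers $n_0,\dots,n_L$ with $n_L\ge L$ and $n_\ell\ge Ln_{\ell+1}$. For $1\le j<\ell\le L$ put $\alpha_{\ell j}=\eta(1-\eta)^{\ell-1-j}$, and for $1\le\ell\le L$ put $\alpha_{\ell0}=(1-\eta)^{\ell-1}$. Then $\sum_{j<\ell}\alpha_{\ell j}=1$. All constants hidden in $O(\cdot)$ are absolute.

\begin{definition}[Tower]
A tower has vertex sets $V_1,\dots,V_L$ on one side and $U_0,\dots,U_L$ on the other, with $|V_\ell|=n_\ell$ and $|U_\ell|=\lfloor\beta n_\ell\rfloor$. The levels $\ell=1,\dots,L$ arrive in this order. Level $\ell$ has two phases.
\begin{enumerate}[(I)]
\item \textbf{Sure edges.} Every pair in $V_\ell\times U_\ell$ is joined by an edge of deterministic value $(2-\beta)/n_\ell$.
\item \textbf{Uncertain edges.} For each $v\in V_\ell$, each $j<\ell$, each $u\in U_j$ and each \emph{class} $i\in\{1,\dots,L\}$, there is an edge $uv$ of intensity $p=\sigma\alpha_{\ell j}/(L|U_j|)$. With probability $1-e^{-p}$ it is on and has value $w(i\sigma/L)/n_\ell$. Otherwise it has value $0$. These edges arrive for one $v$ at a time, in the order of classes $L,L-1,\dots,1$.
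\end{enumerate}
\end{definition}

Thus each class has total intensity $\sigma/L$ at $v$, and later classes are more valuable.

\begin{definition}[Twin Towers]
Take two independent towers, the second with its sides exchanged and with vertex sets $V'_\ell$ and $U'_\ell$. They arrive one after the other. Then, for all $\ell$ and $j$, a \emph{jackpot} edge arrives between every $v\in V_\ell$ and every $v'\in V'_j$. If $J$ is the total number of jackpot edges, each is nonzero with probability $1/(LJ)$. Its nonzero value is chosen so that its mean is $2/(Ln_\ell n_j)$.
\end{definition}

The graph is bipartite, and the means of the jackpot edges sum to $2L$.

\begin{lemma}[Prophet]\label{lem:prophet}
$\OPT\ge2L\cdot\frac{2+4\sqrt2}{3}-O(1)$.
\end{lemma}
\begin{proof}
We first build a matching in one tower. Each $v\in V_\ell$ picks its most valuable uncertain edge that is on, if there is one. By a Riemann sum, the expected total value picked at level $\ell$ is
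\[
\int_0^\sigma w(\tau)e^{-\tau}\,d\tau-O(1/L)=1-\beta+\frac{1-\beta^3}{3}-O(1/L).
\]
We discard the edge $uv$ picked by $v$ if some other vertex has an uncertain edge to $u$ that is on. The total intensity at $u\in U_j$ is at most $\sigma\sum_{\ell>j}n_\ell/|U_j|=O(1/L)$. So, given the edges of $v$, its pick is discarded with probability $O(1/L)$.

The number of vertices of $V_\ell$ with no uncertain edge on is binomial, with parameters $n_\ell$ and $e^{-\sigma}=\beta$. The expected number of vertices of $U_\ell$ covered by picked edges is $O(n_\ell/L)$. Hence we can add $\beta n_\ell-O(\sqrt{n_\ell}+n_\ell/L)$ sure edges at level $\ell$ in expectation. The resulting matching in the tower has expected value at least $L\Gamma-O(1)$, where
\[
\Gamma=\beta(2-\beta)+1-\beta+\frac{1-\beta^3}{3}=\frac{4\sqrt2-1}{3}.
\]

The prophet may use these matchings in both towers when every jackpot is zero, and take the nonzero jackpot when there is exactly one. This gives $\OPT\ge(1-1/L)\bigl(2L\Gamma-O(1)+2L\bigr)$.
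\end{proof}

\begin{lemma}[Gambler]\label{lem:gambler}
Every gambler has expected value at most $2L+O(\sqrt L)$.
\end{lemma}
\begin{proof}
See \S\ref{sec:towers}.
\end{proof}

So, to leading order, no gambler does better than one who waits for the jackpots.

\begin{theorem}[Hardness]\label{thm:hard}
$\rho\le\frac{3}{2+4\sqrt2}$, even for simple graphs and a known order.
\end{theorem}
\begin{proof}
Combine the two lemmas and let $L\to\infty$. Parallel edges are removed in Appendix~\ref{sec:missing}.
\end{proof}

\section{Analysis of the Twin Towers}\label{sec:towers}

We prove Lemma~\ref{lem:gambler} by decomposing the instance into towers, and a tower into single vertices. For $b\in[0,1]$ and $s\in[0,\sigma]$ define
\[
T(b,s)=\int_0^s b\,e^{-b(s-\tau)}\,w(\tau)\,d\tau .
\]
In the limit of many classes, this is the scaled reward of a vertex that has a fraction $b$ of its neighbors free and takes the first usable edge among its last $s$ units of intensity. The values in the instance were chosen to make the following inequality hold.

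\begin{lemma}[Single Vertex]\label{lem:single}
Let $b\in[0,1]$, $s\in[0,\sigma]$ and $g=1-\beta(1-b)$. Then
\[
H(b,s):=(2-\beta)(1-g)+g\,T(b,s)+\bigl(ge^{-bs}\bigr)^2\le1 .
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{sec:missing}.
\end{proof}

\paragraph{Part 1: separating the towers.}
Let $W$ be the value collected in the first tower. Let $a_\ell$ be the fraction of $V_\ell$ that is unmatched when the jackpots begin, and let $\bar a=\frac1L\sum_\ell a_\ell$. Define $W'$ and $\bar a'$ likewise for the second tower. The conditional expected value collected from jackpots is at most the sum of the means over pairs of unmatched vertices. This sum is $2L\bar a\bar a'\le L\bar a^2+L\bar a'^2$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\E\bigl[W+L\bar a^2\bigr]\le L+O(\sqrt L),
\end{equation}
since the same proof applies to the second tower.

\paragraph{Part 2: a single vertex.}
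Let $z_j$ be the fraction of $U_j$ not matched by sure edges, so that $z_0=1$. Let $b_\ell=\sum_{j<\ell}\alpha_{\ell j}z_j\in[0,1]$. This number is determined before level $\ell$ begins, and
\begin{equation}\label{eq:ema}
b_{\ell+1}=b_\ell+\eta(z_\ell-b_\ell).
\end{equation}
We use \eqref{eq:ema} to define $b_{L+1}$ as well.

For $v\in V_\ell$, let $R_v\in[0,2]$ be $n_\ell$ times the value that $v$ collects from its uncertain edges. Let $I_v$ indicate that $v$ is unmatched after level $\ell$. Let $\bar R_v$ and $\bar I_v$ be their expectations given the history just before the uncertain edges of $v$ arrive. If $v$ was matched by a sure edge, both are $0$. Otherwise we claim that, for all $t\in[0,1]$,
\begin{equation}\label{eq:stop}
\bar R_v+2t\bar I_v\le Q_t(b_\ell),\qquad\text{where }Q_t(b)=\max_{s\in[0,\sigma]}\bigl(T(b,s)+2te^{-bs}\bigr).
\end{equation}

Call a class \emph{usable} if $v$ has an edge of that class which is on and whose other end was not matched by a sure edge. The classes are independently usable, each with probability $1-e^{-b_\ell\sigma/L}$. So the left side of \eqref{eq:stop} is at most the value of the following stopping problem: accept one usable class $i$ and receive $w(i\sigma/L)$, or accept none and receive $2t$.

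In this problem the rewards increase with time and the continuation values do not. Hence an optimal rule accepts the first usable class among $k,k-1,\dots,1$, for some $k\in\{0,\dots,L\}$. Put $s=k\sigma/L$. Since $w(i\sigma/L)\le w(\tau)$ for $\tau\le i\sigma/L$, the value of this rule is at most $T(b_\ell,s)+2te^{-b_\ell s}$. This proves \eqref{eq:stop}.

\paragraph{Part 3: summing over the levels.}
Fix a realization and any $t\in[0,1]$. The fraction of $V_\ell$ matched by sure edges is $\beta(1-z_\ell)+O(1/n_\ell)$. Let $S_\ell$ be the total value of these edges, and put $\varphi_t(b)=\beta\bigl(2-\beta-Q_t(b)\bigr)$. By \eqref{eq:stop},
\begin{equation}\label{eq:level}
S_\ell+\frac1{n_\ell}\sum_{v\in V_\ell}(\bar R_v+2t\bar I_v)\le Q_t(b_\ell)+(1-z_\ell)\varphi_t(b_\ell)+O(1/n_\ell).
\end{equation}
For $g=1-\beta(1-b)$ we have $2tge^{-bs}\le t^2+(ge^{-bs})^2$. So Lemma~\ref{lem:single} gives
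\[
Q_t(b)+(1-b)\varphi_t(b)=(2-\beta)(1-g)+gQ_t(b)\le1+t^2 .
\]
Hence the right side of \eqref{eq:level} is at most $1+t^2+(b_\ell-z_\ell)\varphi_t(b_\ell)+O(1/n_\ell)$.

The terms $(b_\ell-z_\ell)\varphi_t(b_\ell)$ nearly telescope. The function $T(b,s)+2te^{-bs}$ is smooth on a compact set, so $\varphi_t$ is bounded and Lipschitz, uniformly in $t$. Let $\Phi_t$ be an antiderivative of $\varphi_t$. By \eqref{eq:ema} and $|b_{\ell+1}-b_\ell|\le\eta$,
\[
\sum_{\ell=1}^L(b_\ell-z_\ell)\varphi_t(b_\ell)
=\frac1\eta\sum_{\ell=1}^L\bigl(\Phi_t(b_\ell)-\Phi_t(b_{\ell+1})+O(\eta^2)\bigr)
=O(1/\eta+L\eta)=O(\sqrt L).
\]

Let $M_R=\sum_\ell\frac1{n_\ell}\sum_{v\in V_\ell}(R_v-\bar R_v)$, and define $M_I$ in the same way. Summing \eqref{eq:level} over the levels gives
\[
W+2tL\bar a\le L(1+t^2)+O(\sqrt L)+|M_R|+2|M_I| .
\]
In each realization this holds for all $t\in[0,1]$ at once, so we may take $t=\bar a$. Then
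\[
W+L\bar a^2\le L+O(\sqrt L)+|M_R|+2|M_I| .
\]
Finally, $M_R$ and $M_I$ are sums of martingale differences, and each has variance at most $\sum_\ell1/n_\ell\le1$. Taking expectations gives \eqref{eq:goal}, which proves Lemma~\ref{lem:gambler}.

\section{Conclusion}

We narrowed the interval containing the optimal ratio for bipartite matching with edge arrivals from length about $0.047$ to length about $0.005$. Two points emerge.

\begin{itemize}
\item \textbf{Correlation.} The independence benchmark is not the limit against the prophet. Because availability has to be equalized only ex ante, one shared coin is enough to pass it. Our proof uses Theorem~\ref{thm:benchmark}, so it does not give a better contention resolution scheme for arbitrary fractional matchings.
\item \textbf{The remaining gap.} We have not determined $\rho$ exactly, and we do not claim that either new bound is tight. The record kept by our gambler has the same distribution under every order, whereas the best gambler for the twin towers can exploit the order. Closing the gap may require a rounding scheme that does so too.
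\end{itemize}

\appendix
\section{Missing Proofs}\label{sec:missing}

\begin{proof}[Proof of Lemma~\ref{lem:gibbs}]
Set $\lambda_f=0$ when $m_f=0$, and delete these offers. The matching polytope of a bipartite graph is defined by nonnegativity and the degree constraints, so $m$ lies in its interior. Let $\epsilon>0$ be the radius of a ball around $m$ inside the polytope. For every vector $\theta$,
\[
\ln\sum_Se^{\theta(S)}-\langle\theta,m\rangle\ge\max_S\theta(S)-\langle\theta,m\rangle\ge\epsilon\|\theta\|_2 ,
\]
where $S$ ranges over matchings. So the left side attains its minimum. Its gradient vanishes there, which says that $\lambda_f=e^{\theta_f}$ gives the marginals $m$.

Fix an offer $f=uv$. Give each matching $S$ the weight $\prod_{f'\in S}\lambda_{f'}$. Let $Z$ be the total weight of all matchings. Let $Z_u$, $Z_v$ and $Z_{uv}$ be the total weights of those that miss $u$, miss $v$, and miss both. We claim that $Z_uZ_v\le ZZ_{uv}$.

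Let $S_1$ miss $u$ and let $S_2$ miss $v$. The component of $u$ in $S_1\cup S_2$ is a path, possibly without edges, that starts at $u$ with an offer of $S_2$. If it reached $v$, it would end there with an offer of $S_1$ and so have even length. This is impossible, because $u$ and $v$ lie on opposite sides. Exchanging $S_1$ and $S_2$ along the path therefore gives a pair of matchings whose second member misses both $u$ and $v$. The exchange preserves the product of the weights. It is injective, since the path can be recovered from the union. This proves the claim.

Now $m_f=\lambda_fZ_{uv}/Z\ge\lambda_f(Z_u/Z)(Z_v/Z)=\lambda_f(1-m_u)(1-m_v)$. Admissibility gives $\lambda_f\le p_f$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
By continuity we may assume $0<b<1$. Put
\[
d=1-b,\qquad r=e^{-bs},\qquad a=gr,\qquad D=\frac{dr+e^{-2s}}{1+d}-gr^2 ,
\]
so that $g=1-\beta d$. Integration gives $T(b,s)=1-r+b(r-e^{-2s})/(1+d)$. Substituting this into $H$ yields
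\begin{equation}\label{eq:ids}
\frac{\partial H}{\partial s}=2bgD,\qquad H-1=d\bigl(\beta(1-\beta)-a(1-a)\bigr)-bgD .
\end{equation}
Let $\kappa=\beta/(1-\beta)=1/\sqrt2$, and note that $\kappa<\sigma$. We show below that
\begin{equation}\label{eq:Dpos}
D>0\qquad\text{for }0\le s\le\kappa .
\end{equation}
Assume this for now, and let $s$ maximize $H(b,\cdot)$ on $[0,\sigma]$. By \eqref{eq:ids} and \eqref{eq:Dpos} we have $s>\kappa$, and maximality then gives $D\ge0$ at $s$. Since $g=(1-\beta)(1+\kappa b)\le(1-\beta)e^{\kappa b}$, we have $a\le1-\beta$. Since $g\ge(1-\beta)^d\ge\beta^d$ and $r\ge\beta^b$, we have $a\ge\beta$. Hence $a(1-a)\ge\beta(1-\beta)$, and \eqref{eq:ids} gives $H\le1$.

It remains to prove \eqref{eq:Dpos}. We have
\begin{equation}\label{eq:expand}
\frac{(1+d)D}{dr^2}=(1+d)(\beta-s)+\bigl(e^{bs}-1-bs\bigr)+\frac{e^{-2ds}-1+2ds}{d}.
\end{equation}
The tangent bound $e^{\theta}\ge e^{-1/3}(\frac43+\theta)$ gives
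\[
e^{-z}-1+z=z^2\int_0^1(1-\xi)e^{-z\xi}\,d\xi\ge\frac{e^{-1/3}}{6}z^2(4-z).
\]
Apply this with $z=2ds$, and use $\frac43e^{-1/3}>0.955$ and $b^3\ge1-3d+2d^2$. The last two terms of \eqref{eq:expand} then sum to at least $s^2$ times
\[
\frac{b^2}{2}+\frac{b^3s}{6}+0.955\,d(2-ds)\ge\Bigl(\frac12+\frac s6\Bigr)+\Bigl(0.91-\frac s2\Bigr)d+\Bigl(\frac12-0.622\,s\Bigr)d^2 .
\]
For $s\le\kappa$ the coefficient of $d^2$ is positive, so we may drop that term. The resulting lower bound on \eqref{eq:expand} is affine in $d$. Its values at $d=0$ and $d=1$ are
\[
P_0(s)=\beta-s+\frac{s^2}{2}+\frac{s^3}{6},\qquad P_1(s)=2\beta-2s+1.41\,s^2-\frac{s^3}{3}.
\]
On $[0,\kappa]$ we have $P_0'(s)=-1+s+s^2/2<0$ and $P_1'(s)=-(s-1.41)^2-0.0119<0$. Finally, $P_0(\kappa)>0.016$ and $P_1(\kappa)>0.001$. This proves \eqref{eq:Dpos}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard} for simple graphs]
Only uncertain edges are parallel. Let $N_j=\sum_{\ell>j}n_\ell$. Choose the sizes from $n_L$ down to $n_0$ so that $|U_j|$ is a multiple of $L^{N_j}$. This is possible because $\lfloor\beta n\rfloor$ takes every positive integer value. Label the vertices of $U_j$ by vectors in $\{1,\dots,L\}^{N_j}$, using every vector equally often. The coordinates are indexed by the vertices of $V_{j+1}\cup\dots\cup V_L$.

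Between $v$ and $u\in U_j$, keep only the edge whose class is coordinate $v$ of the label of $u$, and multiply its intensity by $L$. The total intensity of each class at $v$ is unchanged, and so is the total intensity at $u$. Hence the proof of Lemma~\ref{lem:prophet} still applies.

In the proof of Lemma~\ref{lem:gambler}, let $z_{j,v,i}$ be the fraction of the class $i$ neighbors of $v$ in $U_j$ that were not matched by sure edges. The usable intensity of class $i$ at $v\in V_\ell$ is now $\frac\sigma L\sum_j\alpha_{\ell j}z_{j,v,i}$ in place of $\frac\sigma Lb_\ell$. The coordinates of the label of a uniformly random vertex of $U_j$ are independent. So Bessel's inequality, applied to the indicator of the vertices not matched by sure edges, gives in every realization
\[
\sum_{v\in V_\ell}\frac1L\sum_{i=1}^L(z_{j,v,i}-z_j)^2\le1 .
\]
Let $\Delta_v$ be the sum over the classes of the absolute changes in usable intensity at $v$. By Cauchy--Schwarz, the average of $\Delta_v$ over $V_\ell$ is at most $\sigma n_\ell^{-1/2}$. The old and new stopping problems at $v$ can be coupled to agree except with probability $\Delta_v$, and their payoffs lie in $[0,2]$. So \eqref{eq:stop} holds with an additional term $2\Delta_v$. The total additional error is $O(\sum_\ell n_\ell^{-1/2})=O(1)$, and Lemma~\ref{lem:gambler} remains valid.
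\end{proof}

\end{document}
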